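\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}
\title[On the necessity of the $K$-condition]
{On the necessity of the $K$-condition for rigid Mori fibrations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\POn}{{{\mathbb P}^1}}
\newcommand{\QA}{{\mathbb Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\Proof}{\noindent{\sc Proof. }}

\begin{document}
\begin{abstract}
A theorem of Grinenko states that the quasi-effective and adjunction thresholds
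of a mobile linear system agree on every rigid del Pezzo fibration of degree at
most 3 over $\POn$. We prove this in any dimension and over any base for systems
without maximal singularities on the generic fiber, and turn it into a criterion
of rigidity. We then show that the restriction cannot be dropped, even in the
original setting: there is a rigid Mori fibration on cubic surfaces whose
anticanonical class lies in the interior of the mobile cone.
\end{abstract}
\maketitle

A del Pezzo fibration $V/\POn$ with fiber $F$ satisfies the {\it $K$-condition}
if $m\ge0$ for every linear system ${\mc D}\subset|n(-K_V)+mF|$ without fixed
components. After the rigidity theorems of V.G.Sarkisov (\cite{Sark}) and
A.V.Pukhlikov (\cite{Pukh1}), M.M.Grinenko conjectured that in degrees 1, 2 and 3
this condition is equivalent to birational rigidity. Its necessity is the main
theorem of \cite{Grin} (theorem 2.1 there). Later work was devoted to
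sufficiency. This fails for some singular fibrations of degree 3 (\cite{BCZ})
and 2 (\cite{Ahm}), holds for a class of singular fibrations of degree 1
(\cite{Ok}), and is conjectured for semistable models (\cite{BCZ}, \cite{AFK}).
As far as we know, necessity has not been reconsidered.

One would like to know that every rigid Mori fibration, of any dimension and over
any base, satisfies the $K$-condition. We prove the required inequality for all
linear systems that have no maximal singularities on the generic fiber, and show
that it leads to a criterion of rigidity (theorem \ref{criterion}). This gives
the full $K$-condition whenever the generic fiber is superrigid, possibly with
respect to a finite group (corollary \ref{cor}).

Our main result is that the unrestricted statement is false, and already for
cubic surfaces over $\POn$ (theorem \ref{main}). So the theorem of \cite{Grin}
does not hold as stated in degree 3, and neither implication of the conjecture
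is true for arbitrary Mori fibrations. In section \ref{rem} we locate the gap in
the earlier proof and list the cases that remain open.

Theorem \ref{criterion} is proved by standard Mori theory, and is close in spirit
to Pukhlikov's use of virtual thresholds (\cite{Pukh2}). Most of the work goes into
the rigidity of our example. We follow the scheme of Pukhlikov (\cite{Pukh1}), in
the form given to it by A.Corti (\cite{Corti}). However, the example violates the
$K^2$-condition, so we need sharper local estimates. We get them by applying a
local form of Sarkisov's inequality to the conic bundles defined by lines in
a fiber.

\section{Preliminary.}

We work over $\mathbb C$. A Mori fibration $\pi:V\to S$ is an extremal
$K_V$-negative contraction of fibering type of a projective variety with
$\QA$-factorial terminal singularities. It is {\it rigid} if every birational map
to a Mori fibration $V'/S'$ is fiberwise, i.e., lies over a birational map
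$S\dasharrow S'$. This is the definition used in \cite{Grin}. A {\it model} of
$V/S$ is a Mori fibration $V_1/S_1$ with a morphism $S_1\to S$ and a birational
map $V\dasharrow V_1$ over $S$.

A linear system is {\it mobile} if it has no fixed components. Its
quasi-effective threshold is the number $n$ such that
${\mc D}\equiv n(-K_V)+\pi^*A$. For $n>0$, the adjunction threshold of ${\mc D}$
equals $n$ iff $K_V+\frac1n{\mc D}$ is pseudo-effective. Over $\POn$ this
means $m\ge0$.

\begin{definition}
A mobile system ${\mc D}$ is untwisted if $n>0$ and the pair $(V,\frac1n{\mc D})$
is canonical over the generic point of $S$.
\end{definition}

By a valuation we mean a positive integral multiple of $\ord_E$, where $E$ is a
prime divisor over the variety. We write $A_Y(v)$ for the log discrepancy, which
is homogeneous in $v$. If $u$ is centered at a point $b$ of a smooth surface $B$,
then
\begin{equation}\label{can}
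u(H)\le (A_B(u)-1)\mult_bH
\end{equation}
for every effective divisor $H$. We will use the following known results.

\begin{proposition}\label{known}
(i) (\cite{BCHM}, corollary 1.3.3) If $(W,\Delta)$ is $\QA$-factorial, klt and
projective over $S$, and $K_W+\Delta$ is not pseudo-effective over $S$, then the
$(K_W+\Delta)$-MMP over $S$ with scaling of an ample divisor ends with a
contraction of fibering type.

\noindent(ii) (\cite{KM}, theorem 5.50) Let $G$ be a smooth divisor on a smooth
variety $Y$, and $D\ge0$ a $\QA$-divisor not containing $G$. If $(G,D|_G)$ is log
canonical at $p$, then $v(D)+v(G)\le A_Y(v)$ for all $v$ whose center
contains $p$.

\noindent(iii) (\cite{Isk}, theorem 2.6) Over a perfect field, a two-dimensional
Mori fibration birational to a smooth cubic surface of Picard number 1 is
isomorphic to this surface.

\noindent(iv) (\cite{CPW}, corollary 1.13) Let $F$ be a smooth cubic surface and
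$D\sim_\QA-K_F$ an effective $\QA$-divisor. If the tangent plane section at $p$
is log canonical at $p$, then so is $D$.

\noindent(v) (Varchenko; see \cite{KSC}, theorem 6.40) If an effective
$\QA$-divisor $D$ on a smooth surface is not log canonical at $p$, then there are
formal coordinates $x,y$ at $p$ and a rational $r\ge1$ such that $u_r(D)>1+r$.
Here $u_r$ is the order with weights $u_r(x)=1$, $u_r(y)=r$.
\end{proposition}

\section{The main result.}

We begin with the positive statement.

\begin{theorem}\label{criterion}
A Mori fibration $V/S$ of any dimension, $\dim S>0$, is rigid iff each of its
models $V_1/S_1$ has the following properties:

\noindent(a) $S_1\to S$ is birational;

\noindent(b) $K_{V_1}+\frac1n{\mc D}$ is pseudo-effective for every untwisted
system ${\mc D}$ on $V_1$.
\end{theorem}

\Proof Let $V/S$ be rigid. Then (a) is clear and all models are rigid, so it is
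enough to prove (b) for $V$. Take a resolution $W\to V$ on which the strict
transform ${\mc D}_W$ is free. Let $\Delta$ be a general member of
$|k{\mc D}_W|$, $k\gg0$, divided by $kn$. If (b) fails, then $K_W+\Delta$ is not
pseudo-effective, and the MMP gives a contraction $Y\to T$ of fibering type. The
pair $(W,\Delta)$ is terminal, and the components of $\Delta$ move, so they are
not contracted. Hence $Y/T$ is a Mori fibration, and $V\dasharrow Y$ is fiberwise.
Since ${\mc D}$ is untwisted, $K_W+\Delta$ is $\QA$-linearly equivalent to a
divisor with effective horizontal part. So $K_Y+\Delta_Y$ is nonnegative on a
general curve in a general fiber of $Y/T$, a contradiction.

Conversely, assume (a) and (b), and take a birational map to a Mori fibration
$\pi':V'\to S'$. Choose an ample $A$ on $S'$ such that $H=-K_{V'}+\pi'^*A$ is
ample. On a common resolution $W$ we have, omitting pull-backs,
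$$K_W+H\sim_\QA A+\sum a_iE_i,\qquad a_i>0,$$
where $E_i$ are all the exceptional divisors of $W\to V'$.

Suppose this divisor is big over $S$. As $K_W+(1-\eps)H$ is not pseudo-effective
for $\eps>0$, there is an ample $\QA$-divisor $H_1$ such that $K_W+H_1$ is big
over $S$ and not pseudo-effective. The $K_W$-MMP over $S$ with scaling of $H_1$
gives a model $V_1/S_1$ and a number $0<c<1$ such that $K_{V_1}+cH_1$ is trivial
over $S_1$ and all steps are $(K_W+cH_1)$-nonpositive. The transform of a very
ample system $|kH_1|$ is therefore untwisted, with $n=k/c$. By (b),
$K_{V_1}+cH_1$ is pseudo-effective. Then so are $K_W+cH_1$ and $K_W+H_1$, a
contradiction.

So $K_W+H$ is effective and not big on a very general fiber of $W\to S$. On this
fiber there is a real curve class $\zeta\ne0$ that is nonnegative on effective
divisors and vanishes on $K_W+H$. It vanishes on all $E_i$ and on $A$, hence on
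all divisors coming from $S'$, while $H\cdot\zeta>0$. Write the pull-back of a
very ample divisor $P$ on $S$ as $\beta H+\pi'^*A'-\sum b_iE_i$. From
$P\cdot\zeta=0$ we get $\beta=0$, so $V'\dasharrow S$ factors through a map
$S'\dasharrow S$. Resolving this map by $\tilde S'\to S$ and running the MMP over
$\tilde S'$, we get a model with $S_1\to\tilde S'\to S$. By (a), $S'\dasharrow S$
is birational. \qed

\begin{corollary}\label{cor}
Let a finite group $G$ (possibly trivial) act on $V$ over $S$, and suppose that
all $G$-invariant mobile systems with $n>0$ are untwisted. If $V/S$ is rigid, then
$K_V+\frac1n{\mc D}$ is pseudo-effective for every mobile ${\mc D}$ with $n>0$.
\end{corollary}

\Proof Apply (b) to the system $\sum_{g\in G}g^*{\mc D}$. \qed

\medskip
Some assumption on the generic fiber is indispensable here.

\begin{theorem}\label{main}
There exists a rigid Mori fibration $V/\POn$ on del Pezzo surfaces of degree 3
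such that $|2(-K_V)-F|$ is nonempty and has no fixed components. Its only
singularities are seven points of type $\frac12(1,1,1)$.
\end{theorem}

We construct $V$ together with a Gorenstein model $X$. Consider the
$\PP^3$-bundle over $\POn$ with base coordinates $t_0,t_1$ of class $F$ and fiber
coordinates $x,y,z,w$ of classes $L+3F$, $L+2F$, $L$, $L-F$. Let $X\in|3L+6F|$ be
given by
$$x^2z+y^3+(q_1x+q_2y)yz+wG(x,y,z,w)=0.$$
Here $G$ is a quadratic form. Its coefficients and $q_1,q_2$ are general forms in
$t_0,t_1$ of the required degrees, all of which are positive. We rewrite the
equation as
$$\alpha z^2w+zq(x,y,w)+c(x,y,w)=0,\qquad \deg\alpha=7.$$
The seven roots of $\alpha$ and the fibers over them will be called
{\it special}, and the others {\it ordinary}. There are two sections
$$C_0=\{y=z=w=0\},\qquad C_1=\{x=y=w=0\},$$
and on $X$ we have
$$-K_X=L,\quad L^3=-6,\quad L^2F=3,\quad L\cdot C_0=-3,\quad L\cdot C_1=0.$$

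\begin{lemma}\label{general}
(i) Every fiber is smooth or has exactly one node.

\noindent(ii) If a line in a fiber meets $C_0$, then this fiber is smooth, and its
tangent plane section at the point of $C_0$ has an ordinary double point there. No
line in an ordinary fiber meets $C_1$.

\noindent(iii) $X/\POn$ is a Mori fibration. Its singularities are seven ordinary
double points $o_t=C_1\cap F_t$, where $t$ is special.
\end{lemma}

\Proof The plane $w=0$ cuts out on each fiber the irreducible curve
$zq(x,y,0)+y^3=0$, whose only singular point lies on $C_1$. If $\alpha\ne0$, this
is the tangent plane section at a smooth point, and the last claim of (ii) follows.

At any $t$ the coefficients take arbitrary values, so a general $X$ avoids any
degeneration of codimension 2. For fixed $q_1,q_2$ we count conditions on $G$. In
the table, ``point'' means a singular point with $w\ne0$, and ``line'' means a
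line meeting $C_0$.
\begin{center}
\begin{tabular}{l|c|c}
degeneration & parameters & conditions\\ \hline
a point that is not a node & 3 & 5\\
two points & 5 & 7\\
$\alpha=0$ and $q$ is degenerate & 0 & 2\\
$\alpha=0$ and a point & 3 & 5\\
$\alpha=0$ and a line & 2 & 4\\
a line and a point on it & 3 & 5\\
a line and a point off it & 5 & 7
\end{tabular}
\end{center}
In the second row we used that the line joining two singular points lies in the
fiber, and so meets the curve above. Next, the tangent plane section at the point
of $C_0$ is $xw(\beta_1y+\beta_2w)+y^3+wG'(y,w)=0$, and $\beta_1=\beta_2=0$ has
codimension 2. If $\beta_1\ne0$ the double point is ordinary, and if
$\beta_1=0\ne\beta_2$ the section is irreducible. This proves (i) and (ii).

By Bertini's theorem $X$ is smooth off $C_0\cup C_1$, and the equation shows that
the only singular points are the nodes $o_t$. The fibers are integral, so it
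remains to see that the generic fiber has Picard number 1. This number cannot drop
under a specialization of the coefficients that keeps the generic fiber smooth.
For $x^2z+y^3+z^2w+tw^3=0$ the generic fiber is smooth. In the total space over
${\mathbb A}^1$ the divisor $w=0$ is irreducible and its complement is
${\mathbb A}^3$, so the Picard number is 1. \qed

\medskip
Now put $z'=\alpha z$ and $u=zw+q/\alpha$; their classes are $L+7F$ and $2L-F$. In
the $\PP(1,1,1,1,2)$-bundle with fiber coordinates $x,y,z',w,u$ define
$$V=\{\alpha u=z'w+q,\quad z'u+c=0\}.$$

\begin{lemma}\label{V}
$V/\POn$ is a model of $X/\POn$ whose singularities are seven points of type
$\frac12(1,1,1)$, and the system $|2(-K_V)-F|$ is mobile.
\end{lemma}

\Proof Over $\alpha\ne0$ we have $V\simeq X$. At a special $t$, by lemma
\ref{general}(i), the conic $q=0$ is smooth and meets $c=0$ in six distinct
points. So the part $z'\ne0$ of the fiber of $V$ is open in a smooth quadric. The
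part $z'=0$ is a curve, along which the fiber is smooth except at the point
$x=y=z'=w=0$. At this point the equations eliminate $t$ and $z'$, and $V$ has type
$\frac12(1,1,1)$. All fibers are integral, and $-K_V=L$ by adjunction. Hence
$V/\POn$ is a Mori fibration. The sections $u$, $t_0w^2$, $t_1w^2$ of $2L-F$
vanish together only on the curve $x=y=w=u=0$. \qed

\medskip
It remains to prove that $X/\POn$ is rigid. Let ${\mc D}$ be an untwisted system
on $X$; replacing it by a multiple, we assume $4\mid n$. Put
$M=\frac1n{\mc D}\equiv L+\mu F$ and $\nu=\mult_{C_1}M$, so that $\nu\le1$. Let
$\tilde X\to X$ be the blow-up of the nodes, $E_t$ the exceptional quadrics, and
$s_t=\ord_{E_t}M$. A tilde will denote the strict transform on $\tilde X$.

\begin{lemma}\label{linear}
We have $\nu/2\le s_t\le\mu$ for every special $t$, and $\sum s_t\le\mu+5\nu$.
\end{lemma}

\Proof A divisor of bidegree $(s_t,s_t)$ on $E_t$ has multiplicity at most $2s_t$
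at any point, so $\nu\le2s_t$. For a linear form $h(t_0,t_1)$ put
$k=h^2+q_1h+q_2$. Then $(x,y,z,w)=(hk,k,-1,0)$ is a section of $X$ of $L$-degree 0.
Infinitely many such sections pass through $o_t$, and one not in the base locus
gives $\mu\ge s_t$.

Let ${\mc S}\subset|L+3F|$ be the subsystem formed by the linear combinations of
$x,y,w$. Its transform on $\tilde X$ has base scheme $\tilde C_1$, so a general
member $\tilde S$ is smooth along $\tilde C_1$. By adjunction $K_{\tilde S}=3F$,
whence $\tilde C_1^2=-5$. The curve $\tilde C_1$ has coefficient $\nu$ in
$\tilde M|_{\tilde S}$, and the residual divisor has degree
$\mu-\sum s_t+5\nu\ge0$ on it. \qed

\medskip
Fix a resolution $W\to X$ on which ${\mc D}$ becomes free, and put
$$\lambda_t=\max_v\frac{v(M)-A_X(v)+1}{v(F_t)}\ \ge0,$$
where $v$ runs over the orders along the components of the fiber of $W$ over $t$.
Almost all $\lambda_t$ vanish. Put
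$$
\begin{array}{lll}
\eps_t=0,&\kappa_t=\lambda_t&\mbox{for ordinary }t,\\
\eps_t=1,&\kappa_t=\lambda_t+\min(\frac12,1-s_t)&\mbox{for special }t.
\end{array}
$$
For general $D_1,D_2\in{\mc D}$ write
$$Z=\frac1{n^2}D_1\cdot D_2=\sum_Cc_CC+\sum_tZ_t,$$
where the curves $C$ are horizontal and $Z_t$ lies in $F_t$. Note that
$\sum c_C(F\cdot C)=3$. The following estimate is proved in section \ref{loc}.

\begin{proposition}\label{key}
If $\lambda_t>0$, there is a function $\gamma_t$ on horizontal curves such that
\begin{equation}\label{keyineq}
\frac23L\cdot Z_t\ge4\lambda_t+\frac13\sum_Cc_C\gamma_t(C)
\end{equation}
and the following holds:

\noindent(i) $\gamma_t(C)\ge0$ for ordinary $t$, and
$\gamma_t(C)\ge-\mult_{o_t}C$ for special $t$;

\noindent(ii) either $\gamma_t(C_0)\ge2$, or $t$ is special, $\gamma_t(C_0)\ge1$
and $\lambda_t<s_t$;

\noindent(iii) $\gamma_t(C_1)+\eps_t\ge\min(3,\frac32\kappa_t)$.
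\end{proposition}

If $\lambda_t=0$ we put $\gamma_t=0$. Then (\ref{keyineq}), (i) and (iii) still hold.

\medskip
\noindent{\sc Proof of theorem \ref{main}.} Suppose $X/\POn$ is not rigid. By
proposition \ref{known}(iii), each model has base $\POn$ and generic fiber
isomorphic to that of $X$. By theorem \ref{criterion}, some model carries an
untwisted system violating (b). Transfer it to $X$ by an isomorphism of generic
fibers. We get an untwisted system ${\mc D}$ on $X$ such that $K_W+M_W$ is not
pseudo-effective on a common resolution $W$. By the definition of $\lambda_t$, the
class $K_W+M_W-(\mu-\sum\lambda_t)F$ is effective. Therefore
\begin{equation}\label{NF}
\sum\lambda_t>\mu\ge0.
\end{equation}
Since $L\cdot Z=6\mu-6$, summing (\ref{keyineq}) over $t$ gives
$$0>6\Bigl(\mu-\sum\lambda_t\Bigr)\ge
\sum_Cc_C\Bigl(L\cdot C+2F\cdot C+\frac12\sum_t\gamma_t(C)\Bigr).$$
So we get a contradiction once we show that every horizontal curve $C$ satisfies
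\begin{equation}\label{goal}
\sum_t\gamma_t(C)\ge-2L\cdot C-4F\cdot C.
\end{equation}

Let $C\ne C_0,C_1$. The sections $z,t_0w,t_1w$ of $L$ vanish together only on
$C_0$, so $L\cdot C\ge0$. The system ${\mc S}$ has base locus $C_1$, so
$\sum\mult_{o_t}C\le(L+3F)\cdot C$. Now (i) gives (\ref{goal}).

For $C=C_0$ we need $\sum\gamma_t(C_0)\ge2$. By (\ref{NF}), some $\lambda_t$ is
positive. By (ii), we are done unless there is only one such $t$ and
$\lambda_t<s_t$. But $s_t\le\mu$, so this contradicts (\ref{NF}).

For $C=C_1$ we need $\sum(\gamma_t(C_1)+\eps_t)\ge3$. Since $\nu\le1$ and
$s_t\ge\nu/2$, we have $\min(\frac12,1-s_t)\ge\frac12+\frac\nu2-s_t$. By lemma
\ref{linear} and (\ref{NF}),
$$\sum\kappa_t\ge\sum\lambda_t+\frac72(1+\nu)-\mu-5\nu>\frac72-\frac32\nu\ge2.$$
The terms $\gamma_t(C_1)+\eps_t$ are nonnegative by (i), so by (iii) their sum is
at least 3.

Thus $X/\POn$ is rigid, and so is its model $V/\POn$. Together with lemma
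\ref{V}, this proves the theorem. \qed

\section{Local estimates.}\label{loc}

The proof of proposition \ref{key} needs two lemmas. The first one refines the
inequality that underlies Sarkisov's theorem (\cite{Sark}; see also \cite{Corti}).

Let $B$ be a smooth surface. Let $\phi:Y\to B$ be a conic bundle with normal $Y$,
given in a $\PP^2$-bundle by a quadratic form with discriminant divisor $\Delta$.
Let $D_1,D_2$ be divisors without common components, cut out locally over $B$ by
forms of degree $n$, where $4\mid n$. Let $v$ be a valuation whose restriction
$\bar v$ to $B$ is nontrivial, and suppose $v(D_1)=v(D_2)=n\rho$. Put
$Z=D_1\cdot D_2/n^2$ and
$$N=A_Y(v)-A_B(\bar v),\qquad\xi=\bar v(\phi_*Z+\Delta)-4(\rho-N).$$

\begin{lemma}\label{conic}
The number $\xi$ is nonnegative, and depends only on $v$ and the restrictions of
$D_i$ to the generic fiber. If $\bar v(\Delta)=0$, then
$$\xi\ge(2-\theta)\bigl((2+\theta)N-2\rho\bigr)\qquad
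\mbox{for }\theta=\tfrac54,\ \tfrac32,\ \tfrac74.$$
\end{lemma}

\Proof Near the center of $\bar v$, let $Q$ and $f_i$ be the forms defining $Y$
and $D_i$. The divisor of the function
$$I={\rm disc}(Q)^{n^2}\,{\rm Res}(Q,f_1,f_2)$$
is $n^2(\Delta+\phi_*Z)$. By the Poincar\'e residue, $f_i$ defines a section
$\sigma_i$ of $\omega_{Y/B}^{-n}$. The resultant has degree $n^2$ in $Q$ and $2n$
in each $f_i$. So $I$ is invariant under $SL_3$ and under
$(Q,f_i)\mapsto(cQ,c^{-n}f_i)$, i.e., it depends only on the generic conic and on
$\sigma_1,\sigma_2$. Let $\zeta$ be any coordinate on this conic over a finite
extension of ${\mathbb C}(B)$, and write $\sigma_i=g_i(\zeta)(d\zeta)^{-n}$. It
follows that, up to a nonzero constant, $I$ is the resultant of $g_1$ and $g_2$,
viewed as polynomials of degree $2n$.

The residue field of $v$ is transcendental over that of $\bar v$. Hence, after a
finite extension, $v$ extends to the Gauss valuation for some coordinate $\zeta$.
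A log discrepancy is the logarithmic order of a local volume form, and logarithmic
orders are preserved by finite extensions. If $\eta$ is a local volume form on
$B$, then $\eta\wedge d\zeta$ has logarithmic order $A_B(\bar v)$. Therefore
$v(g_i)=n(\rho-N)$, and
$$n^2\xi=\bar v({\rm Res}(g_1,g_2))-2n\bigl(v(g_1)+v(g_2)\bigr).$$
This is nonnegative and does not change when the $\sigma_i$ are rescaled.

If $\bar v(\Delta)=0$, the conic becomes $\POn$ over the extended valuation ring.
We can choose a coordinate $\tau$ on it so that $\zeta=\tau/c$ with
$\bar v(c)=N\ge0$. The coefficient of $\tau^k$ in $f_i$ has value at least
$\max(0,n\rho-kN)$. In the Sylvester matrix, the entry in the row $\tau^jf_i$ and
the column $\tau^k$ thus has value at least $\max(0,n\rho-(k-j)N)$. Put
$J=\theta n$. In each term of the determinant, the first $2J$ columns have
$\sum k=J(2J-1)$, and they are matched with rows having $\sum j\ge J(J-1)$. So
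$\bar v(I)\ge2Jn\rho-J^2N$, which is the required inequality. \qed

\medskip
The second lemma uses the convexity method of \cite{CPW}, where part (i) is proved
for smooth surfaces.

\begin{lemma}\label{lct}
(i) Let $F$ be a cubic surface that is smooth or has one node. Let $p$ be a smooth
point lying on no line, $T$ the tangent plane section at $p$, and $D\sim_\QA-K_F$
an effective $\QA$-divisor. Then $u(D)\le\max(u(T),A_F(u))$ for all $u$ centered
at $p$, and $\frac56D$ is log canonical at $p$.

\noindent(ii) Let $p_1,\dots,p_6$ be distinct points of a smooth conic $\Sigma$
on a smooth quadric surface. Let $D\ge0$ have bidegree $(s,s)$, $s\le\frac32$,
and multiplicity at least $s-1$ at each $p_i$. Then a curve other than $\Sigma$
with coefficient greater than 1 in $D$ is a line, and its coefficient is at most
$\frac54$. If $e\notin\Sigma$ and the two lines through $e$ contain no $p_i$, then
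$\frac56D$ is log canonical at $e$.
\end{lemma}

\Proof We start with an observation, in the notation of proposition
\ref{known}(v). Let $C$ be a smooth curve germ having contact $k\ge2$ with $y=0$.
Write $D=aC+D'$ with $C\not\subset D'$, let $\iota$ be the local intersection
number of $D'$ and $C$, and put $r'=\min(r,k)$. Then $u_r(C)=r'$ and
$u_r(D')\le\frac r{r'}u_{r'}(D')\le\frac r{r'}\iota$. So
\begin{equation}\label{obs}
u_r(D)\le ar'+\iota+(r-r')\qquad\mbox{if }\iota\le k.
\end{equation}
In particular,
\begin{equation}\label{obs2}
u_r(D)\le1+r\qquad\mbox{if }\ r\ge2,\ k\ge3,\ a\le1,\ 2a+\iota\le3.
\end{equation}

(i) The curve $T$ is irreducible, with a node or a cusp at $p$. By convexity, it
is enough to show that $D$ is log canonical at $p$ when $T\not\subset D$. Then
$\mult_pD\le\frac32$. Suppose $u_r(D)>1+r$; this forces $r>2$. Take a plane
section $H$ having contact at least 3 with $y=0$. If $H=T$, then $u_2(T)\ge3$, and
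$D\cdot T=3$ gives $u_2(D)\le2$. Then $u_r(D)\le r$, which is absurd.

So $H$ is smooth at $p$. It is either an irreducible cubic $C$, or a conic
$C\ni p$ plus a line $\ell$. Subtracting a multiple of $H$ from $D$ and rescaling,
we keep $u_r(D)>1+r$ and may assume that $D$ misses a component of $H$. If $a=0$,
then $\iota\le3$. Otherwise $\ell\not\subset D$, so $a(C\cdot\ell)\le1$. Also
$C\cdot\ell=1-\ell^2\ge1$ and $\iota\le2-aC^2=2-2a+a(C\cdot\ell)$. In both cases
(\ref{obs2}) gives a contradiction.

(ii) Adding a multiple of $\Sigma$, we assume $s=\frac32$. Only lines and conics
can have coefficient $a>1$. A conic other than $\Sigma$ misses at least two of the
$p_i$. A general conic through these two points gives $3-2a\ge1$, so $a\le1$. For
a line $C$ write $D=aC+b\Sigma+D''$, and let $j\in\{5,6\}$ be the number of points
$p_i$ off $C$. Then
$$a+b\le\tfrac32,\qquad 3-a-2b=D''\cdot\Sigma\ge j(\tfrac12-b).$$
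This gives $a\le\frac54$. For $j=6$ it gives $a\le4b$ and $a\le\frac65$.

Suppose $u_r(D)>\frac65(1+r)$ at $e$. The sum of $\frac12\Sigma$ and the two lines
through $e$ is log canonical. Subtracting a multiple of it and rescaling, we keep
all the assumptions and may assume that $D$ misses one of these three curves.
Since $a\le4b$, it then misses one of the lines. So $\mult_eD\le\frac32$ and
$r>2$. Take a plane section having contact at least 3 with $y=0$. If it is a
smooth conic, then (\ref{obs2}) applies. Otherwise a line through $e$ has $k\ge2$
and $\iota\le\frac32-b\le\frac32-\frac a4$. Then $ar'+\iota\le\frac65(1+r')$, and
(\ref{obs}) gives a contradiction. \qed

\medskip
\noindent{\sc Proof of proposition \ref{key}.} We omit the index $t$, and use $t$
for a local parameter on the base. Let $v$ compute $\lambda$, and put $m=v(F)$,
$\rho=v(M)$ and $D=\frac1nD_1|_F$. Thus
\begin{equation}\label{rho}
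\rho=A_X(v)-1+\lambda m.
\end{equation}

Call a line on $F$ {\it good} if it lies in the smooth locus of $F$. A
{\it triangle} is a plane section made of three good lines. A smooth $F$ has 45
triangles, 5 through each line. If $F$ has a node $o$, its resolution is the
blow-up of the plane at six points of a smooth conic. There are six lines
$\Gamma_i$ through $o$, with $\sum\Gamma_i\sim2L$, and 15 good lines
$\ell_{ij}\sim L-\Gamma_i-\Gamma_j$. There are 15 triangles, such as
$\ell_{12}+\ell_{34}+\ell_{56}$, and 3 of them contain a given good line. Any
point lies on at most three good lines, and a point of $\Gamma_i\setminus o$ lies
on at most one other line.

A good line $\ell$ extends to a family of lines after an \'etale base change.
Projection from this family is a conic bundle $\phi:X\to B$ over a smooth ruled
surface, and its conics in $F$ form the pencil $|L-\ell|$. Apply lemma \ref{conic}
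and put $a=A_B(\bar v)-1$. By (\ref{rho}), $\rho=N+a+\lambda m$. The definition of
$\xi$ becomes
\begin{equation}\label{g}
(L-\ell)\cdot Z_t=4\lambda+\frac13\sum_Cc_Cg_\ell(C),
\end{equation}
where, with $d=F\cdot C$,
$$g_\ell(C)=\frac{\bigl(4a-\bar v(\Delta)+\xi\bigr)d-3\bar v(\phi_*C)}m.$$
The sides of a triangle add up to $L$. So {\it the average of $g_\ell$ over a
triangle satisfies} (\ref{keyineq}).

In all our applications $\bar v$ is centered at a point $b$, and we call
$\phi^{-1}(b)$ {\it the conic of} $\ell$. Put $\delta=\mult_b\Delta$ and
$h=\mult_b\phi_*C\le d$. No plane section of $F$ contains a double line. Hence
$\delta=0$ if the conic is smooth, $\Delta$ has an ordinary node at $b$ if the
conic passes through a node of $X$, and $\delta=1$ otherwise. By (\ref{can}),
$m\le a$ and $\bar v(\phi_*C)\le ha$. Also $\bar v(\Delta)\le\delta a$, and
$\bar v(\Delta)\le a+1$ if $\delta=2$. It follows that
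\begin{equation}\label{rough}
g_\ell(C)\ge(4-\delta)d-3h.
\end{equation}

\smallskip
\noindent{\it Case 1: the center of $v$ is a curve $\Gamma$.} Let
$\nu_1\ge\nu_2\ge\dots$ be the multiplicities of $M$ along the successive centers
of $v$, and let $k\ge1$ of them be greater than 1. We have
$\lambda m=\sum m_i(\nu_i-1)$, where $m_i\le m$ is the value of $v$ on the ideal
of the $i$-th center. So, with $c_\Gamma$ the coefficient of $\Gamma$ in $Z$,
$$\lambda\le\sum_{i\le k}(\nu_i-1),\qquad c_\Gamma\ge\sum_{i\le k}\nu_i^2.$$
For good $\ell$ the divisor $L-\ell$ is nef and Cartier, and $(L-\ell)\cdot D=2$.
Thus $(L-\ell)\cdot\Gamma\le1$, and summing over a triangle shows that $\Gamma$
is a line. A general conic residual to $\Gamma$ has $M$-degree 2 and meets
$\Gamma$ in two distinct points, so one of them is singular on $X$. Hence the
fiber is special, say $\Gamma=\Gamma_1$, and $s+\nu_1\le2$. Since $\nu_1\le2s$, we
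get $\nu_1\le\frac43$ and $s>\frac12$.

The five lines $\ell_{1j}$ have conics $\Gamma_1+\Gamma_j$, and
$\sum_j(L-\ell_{1j})=6L-4(L-\Gamma_1)$. This class vanishes on $\Gamma_1$, and
$L-\Gamma_1$ is nef. So
$$6(L\cdot Z_t-c_\Gamma)\ge\sum_j(L-\ell_{1j})\cdot Z_t.$$
As $\frac23\nu_i^2-\frac{16}9(\nu_i-1)\ge\frac{16}{27}$, we see from (\ref{g}) that
$$\gamma(C)=\frac19\sum_jg_{\ell_{1j}}(C)+\frac{16}{27}kd$$
satisfies (\ref{keyineq}). By (\ref{rough}), $g_{\ell_{1j}}(C)\ge-d$, so
$\gamma(C)\ge0$. No line meets $C_0$ in a singular fiber, so
$\gamma(C_0)\ge\frac{10}9+\frac{16}{27}k$. This is at least 2 unless $k=1$, and
then $\lambda\le\frac13<s$. Finally,
$\kappa\le\lambda+1-\frac12\nu_1\le\frac13(k+1)$, and
$\gamma(C_1)+1\ge\frac49+\frac{16}{27}k\ge\frac12(k+1)$.

\smallskip
\noindent{\it Case 2: the center is a smooth point $p$ of $X$.} We first choose a
triangle. For $k=0,1$ with $p\notin C_k$, let $\Lambda_k$ be the line through $p$
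and $c_k=C_k\cap F$.

If $\Lambda_k\not\subset F$, write $\Lambda_k\cdot F=p+c_k+r_k$. The conic of
$\ell$ can contain $c_k$ only if $r_k\in\ell$. We discard the triangles that pass
through $r_1$ or have two sides through $r_0$.

If $\Lambda_0\subset F$, then $F$ is smooth, and we discard the triangles
containing $\Lambda_0$. In any other triangle only one side is coplanar with
$\Lambda_0$.

If $\Lambda_1\subset F$, then $F$ is special, $\Lambda_1$ is one of the $\Gamma_i$,
and we discard the triangles through $p$. In any other triangle exactly one conic
passes through $o$. At most one of the other two is singular, because a good line
through $p$ meets only one side.

We have discarded at most $15+5$ of 45 triangles, or at most $9+1$ of 15. Let
$\gamma$ be the average over one of the remaining triangles. Its three numbers
$\delta$ add up to at most 3, so (\ref{rough}) gives
$$\gamma(C)\ge3d-h_1-h_2-h_3\ge0.$$
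If $p\notin C_0$, at most one conic meets $C_0$, and $\gamma(C_0)\ge2$. If
$p\notin C_1$, at most $\eps$ conics meet $C_1$, and $\gamma(C_1)+\eps\ge3$. It
remains to prove (iii) for $p\in C_1$ and (ii) for $p\in C_0$.

Let $p\in C_1$. The fiber is ordinary and no line passes through $p$. So
$\delta=0$ and $g_\ell(C_1)\ge(a+\xi)/m$. Lemma \ref{lct}(i) and proposition
\ref{known}(ii) give $\frac56\rho\le A_X(v)-m\le\rho-\lambda m$, i.e.,
$\rho\ge6\lambda m$. By lemma \ref{conic} with $\theta=\frac74$,
\begin{equation}\label{slope}
a+\xi\ge\frac{15}{16}(a+N)-\frac12\rho
=\frac7{16}\rho-\frac{15}{16}\lambda m\ge\frac{27}{16}\lambda m,
\end{equation}
and (iii) follows.

Let $p\in C_0$. By (\ref{rho}) and proposition \ref{known}(ii), $D$ is not log
canonical at $p$. By lemma \ref{general}(ii) and proposition \ref{known}(iv), no
line passes through $p$, so $\delta=0$. The section $\phi(C_0)$ is transversal to
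the ruling, so $\bar v(\phi_*C_0)\le a+1-m$ and
$$g_\ell(C_0)\ge\frac{a+3(m-1)+\xi}m.$$
This is at least 2 unless $a=m=1$. In that case we must show $\xi\ge1$. We have
$A_X(v)=N+2$ and $N+1<\rho\le\frac65(N+1)$. Taking $\theta=\frac32$, we get
$\xi\ge\frac74N-\rho\ge\frac{11}{20}N-\frac65$, which is enough for $N\ge4$.

Suppose $N\le3$, and blow up the successive centers of $v$. Since $m=1$, each
center is contained in only one component of the fiber. Since $a=1$, the
valuation $\bar v$ is the order at $b$, so the centers after $p$ are curves.
Hence there are exactly $N$ blow-ups, and the multiplicities
$\nu_1\ge\dots\ge\nu_N$ of $M$ satisfy $\sum\nu_i>N+1$. By lemma \ref{lct}(i),
$\nu_1\le2$. So $N\ge2$, $\nu_2>1$, and the second center is a line in the
exceptional plane. It meets the transform of $F$ in a point, and lemma
\ref{lct}(i) for the blow-up of this point gives $\nu_1+\nu_2\le3$. So $N=3$ and
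$\nu_3>1$. On the transform of the exceptional plane all multiplicities are at most
$\nu_1-\nu_2<1$. Hence the third center meets the transform of $F$ in a point
lying on the second exceptional curve only. Its blow-up $u$ has $A_F(u)=4$,
$u(T)\le4$ and $u(D)\ge\sum\nu_i>4$. This contradicts lemma \ref{lct}(i).

\smallskip
\noindent{\it Case 3: the center is the node $o$ of $X$.} We may take $\alpha=t$.
The exceptional quadric is $E=\{tw+q=0\}$, and it meets $\tilde F$ in the conic
$\Sigma=\{t=0\}$. Put $p_i=\tilde\Gamma_i\cap E$ and $e=\tilde C_1\cap E$. The
two lines through $e$ lie in the plane $w=0$. They contain no $p_i$, because
$q=c=w=0$ implies $x=y=0$.

Let $\gamma$ be the average over a triangle, arbitrary for the moment. Its conics
split the lines $\Gamma_i$ into three pairs, and $\gamma(C)\ge2d-h_1-h_2-h_3$ by
(\ref{rough}). In particular, $\gamma(C_0)\ge2$. A branch of $C$ contributes to $h$
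the order on it of the ideal of the conic, and this is at most the order of $t$.
A branch missing $o$ meets at most one conic. A branch through $o$ contributes
just its multiplicity at $o$, unless its transform meets $E$ at one of the two
corresponding points $p_i$. Hence $h_1+h_2+h_3\le d+2\mult_oC$, and
$\gamma(C)\ge d-2\mult_oC\ge-\mult_oC$.

It remains to prove (iii), which follows from (i) if $\lambda\le s-1$. So let
$\lambda>s-1$. Then
\begin{equation}\label{up}
v(\tilde M)-A_{\tilde X}(v)+1=\lambda m-(s-1)v(E)>0.
\end{equation}
Let $\Xi\subsetneq E$ be the center of $v$ on $\tilde X$. As in \cite{Corti},
proposition \ref{known}(ii) shows that $\tilde M|_E$ is not log canonical. Its
bidegree is $(s,s)$, so $s>1$.

On $\tilde F$, a divisor of class $L-s\Sigma$ is the sum of
$(s-1)\sum\tilde\Gamma_i$ and the pull-back of a plane divisor of degree $3-2s$.
So $s\le\frac32$. The pull-back of an effective plane $\QA$-divisor of degree 1 is
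log canonical, and so is $\sum\tilde\Gamma_i$. Since $(3-2s)+(s-1)<1$, the
restriction $\tilde M|_{\tilde F}$ is log canonical. By (\ref{up}) and proposition
\ref{known}(ii), $\Xi\not\subset\tilde F$. Thus $v(E)=m$ and
$$\rho':=v(\tilde M)=A_{\tilde X}(v)-1+\kappa m.$$
Each $\tilde\Gamma_i$ has normal bundle ${\mc O}(-1)^{\oplus2}$ and
$\tilde M$-degree $1-s$, so $\tilde M$ has multiplicity at least $s-1$ along it.
Hence lemma \ref{lct}(ii) applies to $\tilde M|_E$. If $\Xi$ is a curve, then
$\mult_\Xi\tilde M>1$, so $\Xi$ is a line.

For a good line $\ell_{ij}$, let $B'\to B$ be the blow-up of $b$, and put
$a'=A_{B'}(\bar v)-1=a-m$. Then $\phi$ lifts to a morphism
$\tilde X\setminus\tilde F\to B'$, which on $E$ is the projection from the line
$p_ip_j$.

Suppose $\Xi$ is a point other than $e$. The line through $\Xi$ and $e$ meets the
plane $t=0$ in a point different from all $p_i$, since otherwise it would lie on
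$E$. This point lies on at most three chords $p_ip_j$. So we can choose the
triangle in such a way that all three projections separate $\Xi$ from $e$. Then
$\bar v(\phi_*C_1)=m$, and $a'\ge m$ by (\ref{can}). Hence
$g_\ell(C_1)\ge(3a-1-3m)/m\ge2$, as required.

For the other two possibilities, consider a side $\ell=\ell_{ij}$ such that the
plane through $p_i$, $p_j$ and a general point of $\Xi$ cuts out a smooth conic on
$E$. Near $b$ the conic bundle is $Q_0(x_1,x_2)=\psi x_0^2$, where $Q_0$ is
nondegenerate and $\psi$ defines $\Delta$. The substitution $x_1=tx_1'$,
$x_2=tx_2'$ gives a conic bundle over a chart of $B'$. It is smooth over the
general point of the center of $\bar v$, and agrees with $\tilde X$ near the
general point of $\Xi$. By lemma \ref{conic} we may estimate $\xi$ on this model,
where $\rho$ is replaced by $\rho'=N+a'+\kappa m$. Moreover, $\bar v(\Delta)=2m$
and $\bar v(\phi_*C_1)\le m+a'$, so
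$$g_\ell(C_1)+1\ge(a'+\xi)/m.$$

If $\Xi=e$, this applies to all three sides. Lemma \ref{lct}(ii) gives
$\rho'\ge6\kappa m$, and the computation (\ref{slope}) gives
$\gamma(C_1)+1\ge\frac{27}{16}\kappa$.

If $\Xi$ is a line, it contains at most one $p_i$, so this applies to at least two
sides. For these, $\bar v$ is $m$ times the order along the exceptional curve, and
$N=A_{\tilde X}(v)-m$. Lemma \ref{lct}(ii) and proposition \ref{known}(ii) give
$\rho'\le\frac54N$, whence $\kappa m\le\frac14N$. With $\theta=\frac54$ we get
$\xi\ge\frac9{16}N\ge\frac94\kappa m$. The third side has $g_\ell(C_1)\ge-1$. So
$\gamma(C_1)+1\ge\frac32\kappa$, and the proof is complete. \qed

\section{Remarks.}\label{rem}

\noindent{\bf 1. The gap in the earlier proof.} The argument of \cite{Grin} in
degree 3 treats the Geiser involution of a section as an isomorphism in
codimension 1 on the blow-up of that section. On our $V$ this fails for $C_1$:
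the projection from $C_1$ is birational on each special fiber, so the involution
does not preserve these fibers. The net
$\langle u,t_0w^2,t_1w^2\rangle\subset|2(-K_V)-F|$ has multiplicity 3 along $C_1$.
The involution $z\mapsto c/(\alpha zw)$ takes it to
$\langle z',\alpha t_0w,\alpha t_1w\rangle\subset|-K_V+7F|$. An isomorphism in
codimension 1 would have given a subsystem of $|-K_V|$.

\smallskip
\noindent{\bf 2. Where the $K$-condition is necessary.} Corollary \ref{cor} with
trivial $G$ applies, over any base, to conic bundles and to del Pezzo fibrations
of degree 1. By \cite{dF}, it also applies when the generic fiber is a smooth
hypersurface of degree $N$ in $\PP^N$, $N\ge4$.

It applies to Gorenstein fibrations of degree 2 over $\POn$ as well. These are
double covers (\cite{Grin}, section 3), and we let $G$ be generated by the
covering involution. The geometric generic fiber has at most one point where a
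mobile system has multiplicity greater than $n$. For an invariant system this
point would lie on the ramification curve, and the anticanonical curve singular
there bounds the multiplicity by $n$.

Finally, a mobile subsystem of $|-K_V+mF|$ on a fibration of degree at most 3 is
always untwisted. So the value $n=2$ in theorem \ref{main} is the least possible.

\smallskip
\noindent{\bf 3. Open cases.} We have not decided whether the $K$-condition is
necessary for Gorenstein fibrations of degree 3, or for non-Gorenstein
fibrations of degree 2. In the latter case the covering involution need not be
biregular. For an equation $\alpha w^2+qw+g=0$ with $w$ of weight 2, the fiber
over a simple root of $\alpha$ maps birationally onto the plane, just as in
remark 1.

\begin{thebibliography}{99}

\bibitem{AFK} H.Abban, M.Fedorchuk, I.Krylov, {\it Stability of fibrations over
one-dimensional bases}, arXiv:1912.08779.

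\bibitem{Ahm} H.Ahmadinezhad, {\it Singular del Pezzo fibrations and birational
rigidity}, arXiv:1401.1642.

\bibitem{BCHM} C.Birkar, P.Cascini, C.Hacon, J.McKernan, {\it Existence of minimal
models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010),
405--468.

\bibitem{BCZ} G.Brown, A.Corti, F.Zucconi, {\it Birational geometry of 3-fold Mori
fibre spaces}, arXiv:math/0307301.

\bibitem{CPW} I.Cheltsov, J.Park, J.Won, {\it Affine cones over smooth cubic
surfaces}, J. Eur. Math. Soc. {\bf 18} (2016), 1537--1564.

\bibitem{Corti} A.Corti, {\it Singularities of linear systems and 3-fold
birational geometry}, in: Explicit birational geometry of 3-folds, London Math.
Soc. Lecture Note Ser. {\bf 281} (2000), 259--312.

\bibitem{dF} T.de Fernex, {\it Birationally rigid hypersurfaces}, Invent. Math.
{\bf 192} (2013), 533--566; erratum, {\bf 203} (2016), 675--680.

\bibitem{Grin} M.Grinenko, {\it On a rigidity criterion for del Pezzo fibrations
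over $\POn$}, arXiv:math/9911210.

\bibitem{Isk} V.A.Iskovskikh, {\it Factorization of birational maps of rational
surfaces from the viewpoint of Mori theory}, Russian Math. Surveys {\bf 51}
(1996), 585--652.

\bibitem{KM} J.Koll\'ar, S.Mori, {\it Birational geometry of algebraic varieties},
Cambridge Univ. Press, 1998.

\bibitem{KSC} J.Koll\'ar, K.Smith, A.Corti, {\it Rational and nearly rational
varieties}, Cambridge Univ. Press, 2004.

\bibitem{Ok} T.Okada, {\it On birational rigidity of singular del Pezzo fibrations
of degree 1}, arXiv:1806.04554.

\bibitem{Pukh1} A.V.Pukhlikov, {\it Birational automorphisms of algebraic
threefolds with a pencil of del Pezzo surfaces}, Izv. Math. {\bf 62} (1998),
115--155.

\bibitem{Pukh2} A.V.Pukhlikov, {\it Birational geometry of Fano direct products},
arXiv:math/0405011.

\bibitem{Sark} V.G.Sarkisov, {\it On conic bundle structures}, Math. USSR-Izv.
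{\bf 20} (1983), 355--390.

\end{thebibliography}
\end{document}
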